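\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statementk}{Statement($k$)}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\zeroset}[1]{\mathcal{Z}({#1})}
\newcommand{\nbhd}[1]{\mathcal{N}({#1})}
\newcommand{\alg}[1]{{#1}^{\mathrm{alg}}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[A Short Proof of Habegger's Theorem]{A Short Proof of Habegger's Theorem on Approximations to Definable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger bounded the number of algebraic points of bounded height and degree that lie very close to a closed set definable in a polynomially bounded o-minimal structure. We give a short proof of his result in its most general form, for families and with blocks. One compactness argument replaces his \L ojasiewicz Inequality for families, and no errors accumulate in the induction. The proof also yields a statement that holds in every o-minimal structure.
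\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $X\subset\IR^n$ be definable in an o-minimal expansion of the real field. Its algebraic locus $\alg{X}$ is the union of its connected semi-algebraic subsets of positive dimension. Pila and Wilkie \cite{PW} proved that $X\ssm\alg{X}$ contains $O(T^\epsilon)$ rational points of height at most $T$, for every $\epsilon>0$. Habegger \cite{Hab} obtained a bound of the same shape for points that are only required to be close to $X$. We give a simpler proof of his results. Numbered references to \cite{Hab} follow the arXiv version of August 2016.

To state them, write $|\cdot|$ for the maximum norm and $\nbhd{X,\rho}$ for the $\rho$-neighborhood of $X$, that is, the set of points at distance less than $\rho$ from some point of $X$. Let $H(q)$ be the largest absolute multiplicative Weil height of a coordinate of an algebraic point $q$. For a real $T\ge 1$ and an integer $e\ge 1$, let $\IQ^n(T,e)$ consist of the algebraic $q\in\IR^n$ with $H(q)\le T$ and $[\IQ(q):\IQ]\le e$. A structure is \emph{polynomially bounded} if each definable function $\IR\to\IR$ is eventually dominated by a polynomial.

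\begin{theorem}[Habegger, Theorem 2 \cite{Hab}]
\label{thm:count}
Fix a polynomially bounded o-minimal structure, a closed definable set $X\subset\IR^n$, an integer $e\ge1$, and $\epsilon>0$. For suitable $c\ge 1$ and $\theta\in(0,1]$, the inequality
\[
\#\Bigl(\bigl(\IQ^n(T,e)\cap\nbhd{X,T^{-\lambda}}\bigr)\ssm\nbhd{\alg{X},T^{-\theta\lambda}}\Bigr)\le cT^\epsilon
\]
holds whenever $T\ge 1$ and $\lambda\ge\theta^{-1}$.
\end{theorem}

There are two companions. The first concerns a family $Z\subset\IR^m\times\IR^n$ with fibers $Z_y\subset\IR^n$. The second describes the points of $X$ that are being approximated.

\begin{theorem}[Habegger, Theorem 4 \cite{Hab}]
\label{thm:family}
Fix a polynomially bounded o-minimal structure, a closed definable set $Z\subset\IR^m\times\IR^n$ with bounded projection to $\IR^m$, an integer $e\ge1$, and $\epsilon>0$. Assume that every fiber of $Z$ has empty algebraic locus. For suitable $c\ge 1$ and $\lambda>0$ we have
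\[
\#\bigl(\IQ^n(T,e)\cap\nbhd{Z_y,T^{-\lambda}}\bigr)\le cT^\epsilon
\]
whenever $T\ge 1$ and $y\in\IR^m$.
\end{theorem}

\begin{theorem}[Habegger, Theorem 5 \cite{Hab}]
\label{thm:points}
Take $X,e,\epsilon$ as in Theorem \ref{thm:count}. For suitable $c\ge 1$ and $\theta\in(0,1]$, and for all $T\ge 1$ and $\lambda\ge\theta^{-1}$, the set
\[
\bigl(X\cap\nbhd{\IQ^n(T,e),T^{-\lambda}}\bigr)\ssm\nbhd{\alg{X},T^{-\theta\lambda}}
\]
is covered by the $T^{-\theta\lambda}$-neighborhoods of at most $cT^\epsilon$ points of $X$.
\end{theorem}

Habegger derives all three from a statement modeled on Pila's blocks \cite{Pila}. Here a \emph{block} is a non-empty, connected, definable set $B\subset\IR^n$ that is an open subset of the non-singular locus of a real algebraic set of dimension $\dim B$. A \emph{block family in $Z$} is a definable set $D\subset\IR^l\times Z$, for some $l\ge0$, whose non-empty fibers $D_{(z,y)}\subset Z_y$ are blocks.

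\begin{theorem}
\label{thm:blocks}
Fix a polynomially bounded o-minimal structure, a closed definable set $Z\subset\IR^m\times\IR^n$ with bounded projection to $\IR^m$, an integer $e\ge1$, and $\epsilon>0$. One can find $c\ge1$, $\theta\in(0,1]$, and finitely many block families $D_j$ in $Z$ for which the following holds. Given $T\ge1$, $\lambda\ge\theta^{-1}$, and $y\in\IR^m$, there are $y'\in\IR^m$ with $|y-y'|<T^{-\theta\lambda}$ and at most $cT^\epsilon$ blocks of the form $(D_j)_{(z,y')}$ whose $T^{-\theta\lambda}$-neighborhoods cover
\[
Z_y\cap\nbhd{\IQ^n(T,e),T^{-\lambda}}.
\]
\end{theorem}

This contains Habegger's main technical result, Theorem 10 \cite{Hab}, and for $m=0$ his Theorem 6. It is slightly stronger. All blocks lie in a single fiber $Z_{y'}$, whereas in \cite{Hab} the fiber may vary with the block, and we ask for approximation to within $T^{-\lambda}$ instead of $c^{-1}T^{-\lambda}$. We deduce Theorems \ref{thm:count}--\ref{thm:blocks} from Theorem \ref{thm:general} below, which assumes neither polynomial boundedness nor a bounded projection.

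Habegger applied Theorem \ref{thm:count} to small sums of roots of unity, and we do not repeat that deduction. His work has since been used by de Jong, Laga, and Shokrieh \cite{dJLS} to study torsion points on abelian varieties. Bhardwaj and Binyamini \cite{BB} announced a variant for bounded complex analytic sets. For points lying exactly on a definable set, Bhardwaj and van den Dries \cite{BvdD} simplified the argument of Pila and Wilkie. For the theorems above we know of no earlier proof other than that of \cite{Hab}.

Let us compare the two proofs. Both follow the strategy of Pila and Wilkie and rely on their Reparametrization Theorem. One places the algebraic points on few algebraic sets, intersects these with the definable set, removes blocks, and repeats in lower dimension. The obstacle is that a point close to two sets need not be close to their intersection. Habegger overcomes it by moving both sets within their families. His tool, Proposition 12 \cite{Hab}, is a \L ojasiewicz Inequality for families. Its proof takes five lemmas, two inductions on dimension, and the Generic Trivialization Theorem. Each step of his main induction then moves the point, passes to a new compact family, and loses in the exponent. A further argument, using a covering theorem of Wilkie, treats unbounded sets.

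We keep his idea of moving the sets, and make two changes.

First, we do not estimate how far they must move. Compactness shows that every prescribed error $\rho$ is attained once the initial error is below some $\eta(\rho)>0$. This assertion is first-order, so $\eta$ can be taken definable. In a polynomially bounded structure it is then at least a power of $\rho$ for small $\rho$. Reducing to a function of one variable in this way is a classical route to inequalities of \L ojasiewicz type, cf.\ H\"ormander \cite{Hor}. The point here is to include the choice of the nearby parameters in the first-order assertion.

Second, we follow the algebraic point instead of a point of the definable set. It lies exactly on each auxiliary algebraic set and never has to move. So the same $Z$, $y'$, and $\rho$ serve at every step of the induction, and the sets left over after removing blocks need not be closed or bounded.

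The remaining ingredients are known in substance. We include short proofs and indicate their origin where they appear.

Section \ref{sec:notation} fixes notation and states the results we quote. Section \ref{sec:loja} contains the compactness argument. The auxiliary polynomials and the blocks are constructed in Sections \ref{sec:aux} and \ref{sec:blocks}. Section \ref{sec:induction} combines them, and Section \ref{sec:proofs} deduces the theorems stated above.

\section{General Notation}
\label{sec:notation}

Until Section \ref{sec:proofs} we work in an arbitrary o-minimal expansion of the real field, and definable means definable with parameters. Throughout $n\ge1$ and $m\ge0$, the space $\IR^0$ is a point, and $\dim\emptyset=-\infty$.

We use the following facts from Chapters 3 and 4 \cite{vdD}. A definable set is a finite disjoint union of cells, and its dimension is the largest dimension of a cell it contains. Cells are connected, and the non-empty fibers of a cell are cells. After a permutation of the coordinates, a $k$-dimensional cell in $\IR^n$ is the graph of a continuous map $U\to\IR^{n-k}$ with $U\subset\IR^k$ open and non-empty.

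The only deeper result we need is Corollary 5.2 \cite{PW}. We state it after an affine change of coordinates and the addition of dummy variables.

\begin{theorem}[Reparametrization, Pila--Wilkie]
\label{thm:param}
Let $b\ge1$ and $k\ge0$ be integers and let $W\subset\IR^m\times(-1,1)^n$ be definable with fibers of dimension at most $k$. There is an $M$ such that each $W_y$ is the union of the images of at most $M$ maps $\phi:(0,1)^k\to\IR^n$ of class $C^b$, all of whose partial derivatives of order at most $b$ have norm at most $M$.
\end{theorem}

The sets $\IQ^n(T,e)$ are finite by Northcott's Theorem. If $q\in\IR^n$ is algebraic and $f\in\IZ[X_1,\ldots,X_n]\ssm\{0\}$, then
\begin{equation}
\label{eq:height}
H(f(q))\le \ell(f)\prod_{i=1}^n H(q_i)^{\deg_{X_i}f},
\end{equation}
where $\ell(f)$ is the sum of the moduli of the coefficients. A non-zero algebraic number $\alpha$ of degree at most $e$ satisfies Liouville's Inequality
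\begin{equation}
\label{eq:liouville}
H(\alpha)^{-e}\le|\alpha|\le H(\alpha)^e .
\end{equation}
For these three facts see Chapter 3 \cite{Wal}. In particular, $|q|\le T^e$ for $q\in\IQ^n(T,e)$.

We write $|f|$ for the largest modulus of a coefficient of a polynomial $f$, and $\zeroset{g}\subset\IR^n$ for the common zero set of a tuple $g$ of polynomials. Let $A\subset\IR^n$ be a real algebraic set of dimension $k$. Its non-singular locus consists of the $x\in A$ for which some tuple $g$ of $n-k$ polynomials vanishes on $A$, has Jacobian of rank $n-k$ at $x$, and satisfies $A=\zeroset{g}$ near $x$. See Proposition 3.3.10 \cite{BCR}.

The blocks of dimension $0$ are the singletons. A block $B\subset X$ of positive dimension lies in $\alg{X}$. Indeed, $B$ meets a small open cube around any of its points in a semi-algebraic manifold of positive dimension, and the connected components of this manifold are semi-algebraic.

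Finally, we borrow from Section 6 \cite{Hab} a compact space of equations. Let $d\ge1$ and $0\le k\le n$ be integers. Let $F_{k,d}$ be the set of tuples $f=(f_J)_J$, indexed by the subsets $J\subset\{1,\ldots,n\}$ with $k+1$ elements, where $f_J\in\IR[X_j:j\in J]$ has degree less than $d$ in each variable and $|f_J|=1$. Via coefficients, $F_{k,d}$ is a compact semi-algebraic set. The set $F_{n,d}$ consists of the empty tuple, whose zero set is $\IR^n$. We have
\begin{equation}
\label{eq:dim}
\dim\zeroset{f}\le k\quad\text{for all }f\in F_{k,d},
\end{equation}
because a cell of larger dimension projects onto an open set in some $k+1$ coordinates $J$, and $f_J$ cannot vanish on that set.

\section{A Substitute for \L ojasiewicz}
\label{sec:loja}

The next proposition replaces Section 3 of \cite{Hab}.

\begin{proposition}
\label{prop:nearby}
Let $Z\subset\IR^m\times\IR^n$ be closed and definable and let $d\ge1$. There is a definable function $\eta:(0,1)\to(0,1)$ such that the following holds for each $\rho\in(0,1)$ and $\delta=\eta(\rho)$.

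For every $y\in\IR^m$ with $|y|\le1/\rho$ there is $y'\in\IR^m$ with $|y-y'|<\rho$ such that for all $k\in\{0,\ldots,n\}$ and $f\in F_{k,d}$ there is $f'\in F_{k,d}$ with
\begin{equation}
\label{eq:nearby}
[-1/\rho,1/\rho]^n\cap\nbhd{Z_y,\delta}\cap\zeroset{f}\subset\nbhd{Z_{y'}\cap\zeroset{f'},\rho}.
\end{equation}
\end{proposition}

\begin{proof}
Call $\delta\in(0,1]$ admissible for $\rho$ if the second paragraph of the statement holds. This is a first-order condition on $(\rho,\delta)$, and it persists when $\delta$ decreases. It suffices to show that each $\rho$ has an admissible $\delta$, since we can then let $\eta(\rho)$ be half the supremum of the admissible values.

Fix $\rho$ and suppose that for each integer $i\ge1$ the value $\delta=1/i$ fails at some $y_i$ with $|y_i|\le1/\rho$. We pass to a subsequence three times.

First we arrange that $y_i$ converges to some $y'$ and that $|y_i-y'|<\rho$. As $y'$ does not serve for $y_i$, there are $k_i$ and $f^{(i)}\in F_{k_i,d}$ for which \eqref{eq:nearby} fails with every $f'$.

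Next we arrange that $k_i=k$ is constant and that $f^{(i)}$ converges to some $f'\in F_{k,d}$. The failure of \eqref{eq:nearby} with this $f'$ provides points
\[
x_i\in[-1/\rho,1/\rho]^n\cap\nbhd{Z_{y_i},1/i}\cap\zeroset{f^{(i)}}
\quad\text{with}\quad x_i\notin\nbhd{Z_{y'}\cap\zeroset{f'},\rho}.
\]

Finally we arrange that $x_i$ converges to some $x$. Then $x\in Z_{y'}$ because $Z$ is closed, and $x\in\zeroset{f'}$ by continuity. But $|x_i-x|<\rho$ for large $i$, which contradicts the choice of $x_i$.
\end{proof}

\section{Construction of the Auxiliary Polynomials}
\label{sec:aux}

The following is a variant of Proposition 16 and Lemma 22 \cite{Hab}. Using the Thue--Siegel method here, in place of the determinants of Bombieri and Pila \cite{BP}, is an idea of Wilkie \cite{Wil}; see also Section 6 of Binyamini, Novikov, and Zack \cite{BNZ}. The size of the exponents is irrelevant for us, so the box principle suffices. We allow unbounded sets by treating the size of a large cube as a parameter, much as in the proof of Corollary 1 \cite{BNZ}.

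\begin{proposition}
\label{prop:aux}
Given $n,e\ge1$ and $\epsilon>0$, there are integers $d\ge1$ and $\mu\ge e$ with the following property. Let $0\le k<n$ and let $W\subset\IR^m\times\IR^n$ be definable with fibers of dimension at most $k$. If $T$ is large enough in terms of $W,e,\epsilon$, then for every $y\in\IR^m$ the set $\IQ^n(T,e)\cap\nbhd{W_y,T^{-\mu}}$ is covered by at most $T^\epsilon$ sets $\zeroset{f}$ with $f\in F_{k,d}$.
\end{proposition}

\begin{proof}
Put $s=2e+3$, fix an integer $L>n^2es/\epsilon$, and set
\[
d=sL^n,\qquad b=Ld,\qquad \mu=ndes,\qquad R=2T^e,\qquad Q=\lceil T^{nde}\rceil .
\]
Constants implied by $\ll$ depend only on $W,e,\epsilon$. Our choices give
\[
sb^k\le d^{k+1},\qquad R^{nd}\ll Q,\qquad T^{-\mu}\ll Q^{-s}.
\]

The sets $\{x\in(-1,1)^n:Rx\in W_y\}$ belong to a definable family with parameters $(R,y)$. So by Theorem \ref{thm:param}, the set $W_y\cap(-R,R)^n$ is the union of the images of $\ll1$ maps $\psi=R\phi$ on $(0,1)^k$, where $\phi$ is $C^b$ and its derivatives of order at most $b$ are $\ll1$. Cut $(0,1)^k$ into $\lceil Q^{s/b}\rceil^k$ cubes $V$ of side at most $Q^{-s/b}$. The number of pairs $(\psi,V)$ is $\ll Q^{sn/b}\ll T^{n^2es/L}$, hence at most $T^\epsilon$ for large $T$.

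Each $q\in\IQ^n(T,e)\cap\nbhd{W_y,T^{-\mu}}$ has $|q|\le T^e$ and therefore lies in some $\nbhd{\psi(V),T^{-\mu}}$. Fix $(\psi,V)$ and a set $J$ of $k+1$ indices. It is enough to find a non-zero $g\in\IZ[X_j:j\in J]$, of degree less than $d$ in each variable, that vanishes on $\IQ^n(T,e)\cap\nbhd{\psi(V),T^{-\mu}}$. Indeed, as $J$ varies, the polynomials $f_J=g/|g|$ then form one element of $F_{k,d}$ for each pair $(\psi,V)$.

Suppose $g$ obeys the degree bound and $|g|\le Q$. As $R^{nd}\ll Q$, the derivatives of $g\circ\psi$ of order at most $b$ are $\ll Q^2$, and so is the gradient of $g$ on $(-R,R)^n$. There are $(Q+1)^{d^{k+1}}$ such $g$ with coefficients in $\{0,\ldots,Q\}$. To each we attach the derivatives of $g\circ\psi$ of order less than $b$ at the center of $V$. These are at most $b^k$ numbers in a fixed interval of length $\ll Q^2$. Dividing the interval into $Q^s$ equal parts sorts the polynomials into at most $Q^{sb^k}\le Q^{d^{k+1}}$ boxes, so two of them share a box.

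Let $g\ne0$ be their difference. Then $|g|\le Q$, and the derivatives of $g\circ\psi$ of order less than $b$ at the center of $V$ are $\ll Q^{2-s}$. Taylor's formula gives
\[
|g(\psi(z))|\ll Q^{2-s}+Q^2(Q^{-s/b})^b\ll Q^{2-s}\quad\text{for all }z\in V.
\]
For $q\in\IQ^n(T,e)\cap\nbhd{\psi(V),T^{-\mu}}$ the gradient bound now yields
\[
|g(q)|\ll Q^{2-s}+Q^2T^{-\mu}\ll Q^{2-s}=Q^{-2e-1}.
\]
On the other hand, $g(q)$ has degree at most $e$, and its height is at most $d^nQT^{nd}\ll Q^2$ by \eqref{eq:height}. If $g(q)\ne0$, then $|g(q)|\gg Q^{-2e}$ by \eqref{eq:liouville}. So $g(q)=0$ once $T$ is large.
\end{proof}

\section{Blocks}
\label{sec:blocks}

Up to a set of smaller dimension, a definable subset of an algebraic set is a finite union of blocks. This observation underlies the inductions in \cite{PW} and \cite{Pila}, and we need it uniformly in the parameters. Singular points are handled by elimination, as in Lemma 18 \cite{Hab}.

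\begin{lemma}
\label{lem:blocks}
Let $Z\subset\IR^m\times\IR^n$ be definable, $d\ge1$, and $0\le k\le n$. There are finitely many block families $D\subset F_{k,d}\times Z$ and a definable set $W\subset F_{k,d}\times Z$ such that
\[
Z_y\cap\zeroset{f}=W_{(f,y)}\cup\bigcup_D D_{(f,y)}
\quad\text{and}\quad \dim W_{(f,y)}<k
\]
for all $f\in F_{k,d}$ and $y\in\IR^m$.
\end{lemma}

\begin{proof}
Let $E=\{(f,y,x)\in F_{k,d}\times Z:x\in\zeroset{f}\}$. Let $G$ be the set of $(f,y,x)\in E$ for which there is a tuple $g$ of $n-k$ polynomials, of degree less than $d$ in each variable, such that
\begin{enumerate}
\item[(a)] $\zeroset{f}\subset\zeroset{g}$,
\item[(b)] the Jacobian of $g$ has rank $n-k$ at $x$, and
\item[(c)] $Z_y\cap\zeroset{f}$ and $\zeroset{g}$ coincide near $x$.
\end{enumerate}
Thanks to the degree bound, $G$ and $W=E\ssm G$ are definable.

Near a point of $G_{(f,y)}$, the three sets $Z_y\cap\zeroset{f}\subset\zeroset{f}\subset\zeroset{g}$ coincide and form a $k$-dimensional manifold. The same $g$ serves for all nearby points of this manifold. So if $G_{(f,y)}$ is non-empty, then $\dim\zeroset{f}=k$ by \eqref{eq:dim}, and $G_{(f,y)}$ is an open subset of the non-singular locus of $\zeroset{f}$. Its connected components are therefore blocks.

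To arrange them in families, partition $G$ into cells and let $\mathcal C$ be the finite collection of all unions of these cells. Fibers of cells are connected or empty, so each component of $G_{(f,y)}$ equals $C_{(f,y)}$ for some $C\in\mathcal C$. Among the sets $C_{(f,y)}$ that are non-empty, open, and closed in $G_{(f,y)}$, the components are the minimal ones. Thus for each $C\in\mathcal C$ the set of $(f,y)$ such that $C_{(f,y)}$ is a component is definable. The parts of the $C$ above these sets are the families $D$.

It remains to bound the dimension. By \eqref{eq:dim} we must show that no $W_{(f,y)}$ contains a $k$-dimensional cell. Suppose one does. After permuting coordinates, the cell is the graph of a continuous map $h:U\to\IR^{n-k}$ with $U\subset\IR^k$ open and non-empty.

For $k<j\le n$ let $g_j$ be the square-free part of $f_{\{1,\ldots,k,j\}}$. The tuple $g=(g_{k+1},\ldots,g_n)$ satisfies the degree bound and (a). By Gauss's Lemma $g_j$ is square-free in $\IR(X_1,\ldots,X_k)[X_j]$, so it is coprime to $\partial g_j/\partial X_j$ in this ring. Clearing denominators, we find a non-zero $r_j\in\IR[X_1,\ldots,X_k]$ in the ideal of $\IR[X_1,\ldots,X_k,X_j]$ generated by these two polynomials.

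Choose $u\in U$ at which no $r_j$ vanishes and put $x=(u,h(u))\in W_{(f,y)}$. Since $g_j(x)=0$, we have $(\partial g_j/\partial X_j)(x)\ne0$. So the diagonal matrix $((\partial g_j/\partial X_i)(x))_{i,j>k}$ is invertible, which gives (b). By the Implicit Function Theorem, $\zeroset{g}$ is near $x$ a graph over a neighborhood of $u$. It contains the graph of the continuous map $h$, so the two graphs agree near $x$. The set $Z_y\cap\zeroset{f}$ lies between them, which gives (c). Hence $x\in G_{(f,y)}$, a contradiction.
\end{proof}

\section{Induction Scheme}
\label{sec:induction}

We can now prove the general statement. The o-minimal structure is still arbitrary.

\begin{theorem}
\label{thm:general}
Let $Z\subset\IR^m\times\IR^n$ be closed and definable, let $e\ge1$ be an integer, and let $\epsilon>0$. One can find $T_0\ge2$, $\mu\ge1$, a definable function $\eta:(0,1)\to(0,1)$, and block families $D_1,\ldots,D_t$ in $Z$ for which the following holds. Given
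\[
T\ge T_0,\qquad 0<\rho\le T^{-\mu},\qquad y\in\IR^m\text{ with }|y|\le1/\rho,
\]
there are $y'\in\IR^m$ with $|y-y'|<\rho$ and at most $T^\epsilon$ blocks of the form $(D_j)_{(z,y')}$ whose $\rho$-neighborhoods cover $\IQ^n(T,e)\cap\nbhd{Z_y,\eta(\rho)}$.
\end{theorem}

\begin{proof}
Put $\epsilon'=\epsilon/(n+1)$. Take $d$ and $\mu$ from Proposition \ref{prop:aux} for $n,e,\epsilon'$, and then $\eta$ from Proposition \ref{prop:nearby} for $Z$ and $d$. For each $k\in\{0,\ldots,n\}$, Lemma \ref{lem:blocks} provides a set $W^{k}\subset F_{k,d}\times Z$ and finitely many block families. We list the families for all $k$ together as $D_1,\ldots,D_t$. Choose $T_0\ge2$ so large that $(n+1)t\le T_0^{\epsilon'}$ and that Proposition \ref{prop:aux} applies for $T\ge T_0$ to each $W^k$ with $k\ge1$, with dimension bound $k-1$.

Let $T,\rho,y$ be as in the statement, take $y'$ from Proposition \ref{prop:nearby}, and set
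\[
S=\IQ^n(T,e)\cap\nbhd{Z_y,\eta(\rho)}.
\]
These data stay fixed for the rest of the proof. Note that $S\subset[-1/\rho,1/\rho]^n$, since $T^e\le T^\mu\le1/\rho$. We prove the following by induction on $k\in\{0,\ldots,n\}$.

\begin{statementk}
For each $f\in F_{k,d}$, the set $S\cap\zeroset{f}$ is covered by the $\rho$-neighborhoods of at most $(k+1)tT^{k\epsilon'}$ blocks of the form $(D_j)_{(z,y')}$.
\end{statementk}

By Proposition \ref{prop:nearby} there is $f'\in F_{k,d}$ with
\[
S\cap\zeroset{f}\subset\nbhd{Z_{y'}\cap\zeroset{f'},\rho}.
\]
By Lemma \ref{lem:blocks}, the set $Z_{y'}\cap\zeroset{f'}$ is the union of $W^k_{(f',y')}$ and at most $t$ blocks $(D_j)_{(f',y')}$. It remains to cover $S\cap\nbhd{W^k_{(f',y')},\rho}$.

If $k=0$ this set is empty. If $k\ge1$, then Proposition \ref{prop:aux} covers it by at most $T^{\epsilon'}$ sets $\zeroset{g}$ with $g\in F_{k-1,d}$, because $\rho\le T^{-\mu}$. We apply Statement($k-1$) to each $g$. The total number of blocks is at most
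\[
t+T^{\epsilon'}\cdot ktT^{(k-1)\epsilon'}\le(k+1)tT^{k\epsilon'},
\]
which completes the induction.

For $k=n$ we have $\zeroset{f}=\IR^n$. So all of $S$ is covered using at most $(n+1)tT^{n\epsilon'}\le T^\epsilon$ blocks.
\end{proof}

In general $\eta(\rho)$ cannot be taken to be a power of $\rho$. This is shown by the closure of the graph of $\exp(-1/x)$ over $(0,1]$, see Example 2 \cite{Hab}.

\section{Proof of Theorems \ref{thm:count}, \ref{thm:family}, \ref{thm:points}, and \ref{thm:blocks}}
\label{sec:proofs}

Now let the structure be polynomially bounded, and let $Z$ be closed and definable with bounded projection to $\IR^m$. For Theorems \ref{thm:count} and \ref{thm:points} we take $m=0$ and $Z=X$. We apply Theorem \ref{thm:general}, which remains true if $\mu$ or $T_0$ is increased.

The definable function $u\mapsto1/\eta(1/u)$ on $(1,+\infty)$ is eventually dominated by a polynomial. So there is $\kappa\ge1$ with $\eta(\rho)\ge\rho^\kappa$ for all small $\rho$. This is our only use of polynomial boundedness. We increase $T_0$ until this inequality holds for all $\rho\le1/T_0$, until $T_0\ge2^{e^2+1}$, and until $Z_y=\emptyset$ whenever $|y|>T_0$. We also arrange that $\mu\ge2e^2+1$, and we set $\theta=1/(\kappa\mu)$.

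For $T\ge T_0$ and $\lambda\ge\theta^{-1}$ put $\rho=T^{-\lambda/\kappa}=T^{-\mu\theta\lambda}$. Then $\rho\le T^{-\mu}\le1/T_0$ and
\begin{equation}
\label{eq:rho}
T^{-\lambda}=\rho^\kappa\le\min\{\rho,\eta(\rho)\},\qquad
2\rho\le T^{-\theta\lambda},\qquad
2\rho\le(2T^2)^{-e^2}.
\end{equation}
Theorem \ref{thm:general} gives the following assertion when $|y|\le T_0$. For the other $y$ it is trivial.

\begin{itemize}
\item[$(*)$] For every $y\in\IR^m$ there are $y'$ with $|y-y'|<\rho$ and at most $T^\epsilon$ blocks $(D_j)_{(z,y')}$ whose $\rho$-neighborhoods cover $\IQ^n(T,e)\cap\nbhd{Z_y,T^{-\lambda}}$.
\end{itemize}

In all four theorems we take $c=2^n\#\IQ^n(T_0,e)$.

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Say $T\ge T_0$. If $x\in Z_y$ and $q\in\IQ^n(T,e)$ satisfy $|x-q|<T^{-\lambda}$, then $q$ lies in the $\rho$-neighborhood of a block from $(*)$. By \eqref{eq:rho}, the distance from $x$ to this block is less than $2\rho\le T^{-\theta\lambda}$. Also $|y-y'|<T^{-\theta\lambda}$.

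For $T<T_0$ we take $y'=y$ and use one more block family, the family of singletons $\{(z,y,x)\in\IR^n\times Z:z=x\}$. For each $q\in\IQ^n(T,e)$, the cube $\nbhd{\{q\},T^{-\lambda}}$ is the union of $2^n$ products of half-open intervals of length $T^{-\lambda}$. Two points of the same piece have distance less than $T^{-\lambda}\le T^{-\theta\lambda}$. So it suffices to pick one point of $Z_y$ in each piece that meets $Z_y$, and this uses at most $c$ singletons.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:family}]
By the choice of $c$ we may assume $T\ge T_0$. Two distinct points of $\IQ^n(T,e)$ differ in some coordinate by a non-zero number of degree at most $e^2$ and, by \eqref{eq:height}, of height at most $2T^2$. By \eqref{eq:liouville} and \eqref{eq:rho} their distance is at least $2\rho$. So the $\rho$-neighborhood of a singleton contains at most one point of $\IQ^n(T,e)$.

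In Theorem \ref{thm:count}, a block of positive dimension lies in $\alg{X}$. Its $\rho$-neighborhood lies in $\nbhd{\alg{X},T^{-\theta\lambda}}$ and contains none of the points being counted. In Theorem \ref{thm:family} we take $\lambda=\theta^{-1}$, and no block of positive dimension occurs because $\alg{(Z_{y'})}=\emptyset$. In both cases $(*)$ leaves at most $T^\epsilon$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Apply Theorem \ref{thm:blocks} with $m=0$. The blocks of positive dimension lie in $\alg{X}$, so their $T^{-\theta\lambda}$-neighborhoods miss the set to be covered. The other blocks are the required points of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} N.~Bhardwaj and G.~Binyamini, \emph{Approximate Pila--Wilkie type counting for complex analytic sets}, abstract, Logic Colloquium, Milan, 2023.

\bibitem{BvdD} N.~Bhardwaj and L.~van den Dries, \emph{On the Pila--Wilkie theorem}, Expo. Math. \textbf{40} (2022), 495--542; arXiv:2010.14046.

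\bibitem{BNZ} G.~Binyamini, D.~Novikov, and B.~Zack, \emph{Wilkie's conjecture for Pfaffian structures}, arXiv:2202.05305.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{Hab} P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675; arXiv:1608.04547.

\bibitem{Hor} L.~H\"ormander, \emph{On the division of distributions by polynomials}, Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem{dJLS} R.~de Jong, J.~Laga, and F.~Shokrieh, \emph{On logarithmic equidistribution of torsion points on abelian varieties}, arXiv:2611.35871.

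\bibitem{Pila} J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\mathbb{C}^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

\bibitem{PW} J.~Pila and A.~J.~Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{Wal} M.~Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem{Wil} A.~J.~Wilkie, \emph{Rational points on definable sets}, in: O-minimality and Diophantine geometry, London Math. Soc. Lecture Note Ser. 421, Cambridge University Press, 2015, 41--65.

\end{thebibliography}

\end{document}
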